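# A short transport proof of the stability of the Dirichlet spectrum near the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand and Colbois proved that if the first Dirichlet eigenvalue of a Euclidean domain is close to that of the ball of the same volume, then so is every other eigenvalue. The known proofs rely on a quantitative isoperimetric, Faber–Krahn or Saint-Venant inequality. We give a short proof that quotes no stability theorem and reaches the optimal exponent 1/2. Its main step compares the gradient of the torsion function with the Brenier map onto the ball. The sharp quantitative Faber–Krahn inequality is a by-product.

## 1. Introduction

Let $\lambda_k(\Omega)$ be the $k$-th Dirichlet eigenvalue of $\Omega\subset\mathbb R^n$, and let $B$ be a ball with $|B|=|\Omega|$. The theorem of Bertrand and Colbois [BC, Théorème 3.3] concerns smooth bounded domains in dimension $n\ge3$. It provides constants $\alpha_k,C_k'>0$, depending on $n$, $k$ and $|\Omega|$, such that

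$$
\lambda_1(\Omega)\le(1+\varepsilon)\lambda_1(B),\quad \varepsilon<\alpha_k
\quad\Longrightarrow\quad
|\lambda_k(\Omega)-\lambda_k(B)|\le C_k'\,\varepsilon^{1/(80n)}. \tag{1}
$$

We prove the following stronger statement.

**Theorem.** *Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a nonempty open set of finite measure, and let $B$ be a ball of the same measure. Then for all $k\ge1$,*

$$
\left|\frac{\lambda_k(B)}{\lambda_k(\Omega)}-1\right|\le C_n\,k^{1+2/n}\left(\frac{\lambda_1(\Omega)}{\lambda_1(B)}-1\right)^{1/2}, \tag{2}
$$

*where $C_n$ is a computable constant depending only on $n$.*

To deduce (1), take $\alpha_k=\min\{1,(2C_nk^{1+2/n})^{-2}\}$. For $\varepsilon<\alpha_k$, (2) gives $\lambda_k(\Omega)\le2\lambda_k(B)$, and therefore

$$
|\lambda_k(\Omega)-\lambda_k(B)|\le 2C_nk^{1+2/n}\lambda_k(B)\,\varepsilon^{1/2}.
$$

### Previous proofs

- Bertrand and Colbois use Hall's quantitative isoperimetric inequality, a theorem of Povel, a new capacity, and a transplantation of eigenfunctions.
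- Mazzoleni and Pratelli [MP] obtain any exponent below $1/12$. They use the sharp quantitative Faber–Krahn inequality of Brasco, De Philippis and Velichkov [BDV].
- Bucur, Lamboley, Nahon and Prunier [BLNP, Theorem 1.1] obtain the exponent $1/2$ and show that it is optimal in general. They also obtain the exponent $1$ when $\lambda_k(B)$ is simple, by a much longer argument; we do not reprove that result.

The proof of the exponent $1/2$ in [BLNP] is the simplest earlier proof of (1) that I know. It is a short deduction from four results: a lemma of Bucur, the Cheng–Yang inequality, the Kohler-Jobin inequality, and the quantitative Saint-Venant inequality of [BDV].

The difficulty lies in the last of these, which finds the ball that $\Omega$ is close to. Its proof in [BDV] uses a selection principle and free boundary regularity. The recent effective proof of Guerra, Machado and Ramos [GMR] uses an analysis of level sets, a strong quantitative isoperimetric inequality, and a reduction to bounded sets. Even the easier non-sharp version [BD, §2.4] rests on the quantitative isoperimetric inequality.

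### What is new

The contribution is the proof, chiefly Section 5, which finds the ball directly. A single identity, obtained by expanding a square, gives both the deficit estimate and the Poincaré inequality needed to exploit it.

None of the results listed above is assumed. There is no compactness argument, no free boundary theory, and no reduction to sets of bounded diameter. Besides basic calculus and elliptic theory, we use the following classical facts.

1. **Pólya–Szegő inequality.** If $0\le u\in H^1_0(\Omega)$, then its symmetric decreasing rearrangement $u^*$ lies in $H^1_0(B)$ and $\|\nabla u^*\|_2\le\|\nabla u\|_2$.
2. **Heat kernel bound.** The Dirichlet heat kernel of an open set lies between $0$ and $(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$.
3. **Talenti's bound** [T]. If $\Omega$ has the volume of the unit ball and $w\in H^1_0(\Omega)$ solves $-\Delta w=n$, then $0\le w\le 1/2$.
4. **Brenier–McCann theorem** [V, Theorems 2.12 and 4.8]. Let $O,O'$ be bounded open sets of equal positive volume. There is a convex function $\varphi$, finite on $O$, whose gradient pushes Lebesgue measure on $O$ to Lebesgue measure on $O'$. Its pointwise Hessian, which is the absolutely continuous part of its distributional Hessian, satisfies $\det\nabla^2\varphi=1$ a.e. in $O$.

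**Borrowed ideas.** Lemma A below is Bucur's lemma (see [BLNP, §2]) with a factor $k$ removed. The use of $\Omega\cap B$, with the minimum of the two torsion functions as a test function, comes from [BLNP]. Testing the torsion with a function of the first eigenfunction goes back at least to Kohler-Jobin [K]. Transport proofs of Sobolev-type inequalities are due to Gromov and to Cordero-Erausquin, Nazaret and Villani [CNV]. Figalli, Maggi and Pratelli [FMP] proved isoperimetric stability by combining the Brenier map with a Poincaré inequality obtained by cutting the set in two. We follow that plan for the torsion.

## 2. Reduction to three statements

It suffices to prove (2) for smooth bounded open sets, not necessarily connected. Indeed, any $\Omega$ is an increasing union of such sets, whose volumes converge to $|\Omega|$ and whose eigenvalues converge to those of $\Omega$ by min–max.

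By scaling, we assume from now on that **$\Omega$ is smooth and bounded, $B$ is the unit ball, and $|\Omega|=|B|$.** Functions in $H^1_0$ are extended by zero. The letter $C$ denotes constants depending only on $n$.

For a bounded open set $G$, let $w_G\in H_0^1(G)$ solve $-\Delta w_G=n$. Put

$$
\tau(G)=n\int w_G,\qquad J(v)=\int\big(2nv-|\nabla v|^2\big).
$$

Thus $\tau$ is $n^2$ times the torsional rigidity. Expanding the square gives

$$
J(v)=\tau(G)-\|\nabla(v-w_G)\|_2^2\qquad\text{for } v\in H^1_0(G). \tag{3}
$$

We abbreviate

$$
w=w_\Omega,\qquad W=w_B=\tfrac12(1-|x|^2)_+,\qquad \sigma=\tau(B)=\int_B|x|^2=\frac{n|B|}{n+2}.
$$

The Saint-Venant inequality $\tau(\Omega)\le\sigma$ follows from $J(w)\le J(w^*)$.

**Lemma A.** *If $D\subset G$ are bounded open sets and $G\neq\emptyset$, then*

$$
\frac1{\lambda_k(G)}-\frac1{\lambda_k(D)}\le\lambda_k(G)^{n/2}\big(\tau(G)-\tau(D)\big),
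$$

*with the conventions $\lambda_k(\emptyset)=\infty$ and $\tau(\emptyset)=0$.*

**Lemma B.** *If $\lambda_1(\Omega)\le(1+\varepsilon)\lambda_1(B)$, then $\tau(\Omega)\ge\sigma-C\varepsilon$.*

**Proposition C.** *If $\tau(\Omega)\ge\sigma-\delta$ with $0<\delta\le\sigma$, then after a translation of $\Omega$,*

$$
\tau(\Omega\cap B)\ge\sigma-C\sqrt\delta .
$$

**Proof of the Theorem.** Let $\varepsilon>\lambda_1(\Omega)/\lambda_1(B)-1$. By Lemma B and Proposition C, we may translate $\Omega$ so that $D=\Omega\cap B$ satisfies $\sigma-\tau(D)\le C\sqrt\varepsilon$.

Let $G$ be whichever of $\Omega$ and $B$ has the smaller $k$-th eigenvalue. The other has $k$-th eigenvalue at most $\lambda_k(D)$, and $\tau(G)\le\sigma$. So Lemma A gives

$$
\left|\frac1{\lambda_k(\Omega)}-\frac1{\lambda_k(B)}\right|
\le\frac1{\lambda_k(G)}-\frac1{\lambda_k(D)}
\le C\lambda_k(B)^{n/2}\sqrt\varepsilon .
$$

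Multiply by $\lambda_k(B)$. Since $B$ contains $k$ disjoint cubes of side $k^{-1/n}/C$, we have $\lambda_k(B)\le Ck^{2/n}$, and (2) follows. ∎

## 3. Proof of Lemma A

Let $R_G$ and $R_D$ be the inverses of the Dirichlet Laplacians, both viewed as operators on $L^2(G)$. By the weak maximum principle, $R_G-R_D$ preserves positivity. Hence for bounded $f$,

$$
\langle(R_G-R_D)f,f\rangle\le\|f\|_\infty^2\,\langle(R_G-R_D)1,1\rangle=n^{-2}\|f\|_\infty^2\big(\tau(G)-\tau(D)\big).
$$

Put $\Lambda=\lambda_k(G)$, and let $f$ be a unit vector in the span of the first $k$ eigenfunctions of $G$. Then $f=e^{\Delta/\Lambda}g$ with $\|g\|_2\le e$. The heat kernel bound and Cauchy–Schwarz give

$$
\|f\|_\infty^2\le e^2(\Lambda/8\pi)^{n/2}\le\Lambda^{n/2}.
$$

Since $\langle R_Gf,f\rangle\ge1/\Lambda$, we obtain

$$
\langle R_Df,f\rangle\ge1/\Lambda-\Lambda^{n/2}\big(\tau(G)-\tau(D)\big).
$$

By the max–min principle, the $k$-th eigenvalue $1/\lambda_k(D)$ of $R_D$ satisfies the same lower bound. ∎

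## 4. Proof of Lemma B

In this section $\lambda_i=\lambda_i(B)$. Let $u\ge0$ and $U\ge0$ be $L^2$-normalized first eigenfunctions of $\Omega$ and $B$.

Suppose that $g\in H^1_0(B)$ has $\|g\|_2=1$ and $c=\langle g,U\rangle\ge0$. Then $\|\nabla g\|_2^2-\lambda_1\ge(\lambda_2-\lambda_1)(1-c^2)\ge(\lambda_2-\lambda_1)(1-c)$, so

$$
\|\nabla(g-U)\|_2^2=\|\nabla g\|_2^2-\lambda_1+2\lambda_1(1-c)\le\frac{\lambda_2+\lambda_1}{\lambda_2-\lambda_1}\big(\|\nabla g\|_2^2-\lambda_1\big). \tag{4}
$$

By Pólya–Szegő, $\lambda_1\le\|\nabla u^*\|_2^2\le\|\nabla u\|_2^2\le(1+\varepsilon)\lambda_1$. Thus (4) gives $\|u^*-U\|_{H^1}\le C\sqrt\varepsilon$.

The Bessel eigenfunction $U$ has the form $h(|x|^2)$ with $h$ smooth. Integrating $-\Delta U=\lambda_1U$ over concentric balls shows that $h'<0$ on $[0,1]$, including at $0$, where $2nh'(0)=-\lambda_1U(0)$. Hence $W=F(U)$ for some $F\in C_c^\infty(\mathbb R)$ that depends only on $n$ and has $F(0)=0$.

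Put $L=\max|F'|$. Then

$$
|\nabla(F(u^*)-W)|\le L\,|\nabla(u^*-U)|+\|F''\|_\infty\|\nabla U\|_\infty\,|u^*-U|,
$$

so (3) gives $J(F(u^*))\ge\sigma-C\varepsilon$.

The function $\Phi(t)=\int_0^t\sqrt{L^2-F'(s)^2}\,ds$ is nondecreasing, so $\Phi(u)^*=\Phi(u^*)$. The Pólya–Szegő inequality for $\Phi(u)$ therefore reads

$$
\|\nabla F(u)\|_2^2-\|\nabla F(u^*)\|_2^2\le L^2\big(\|\nabla u\|_2^2-\|\nabla u^*\|_2^2\big),
$$

and the right side is at most $C\varepsilon$. Since $\int F(u)=\int F(u^*)$, we conclude that

$$
\tau(\Omega)\ge J(F(u))\ge J(F(u^*))-C\varepsilon\ge\sigma-C\varepsilon. \qquad∎
$$

## 5. Proof of Proposition C

### Step 1. A smooth transport map

*Let $K$ be compact, with $|K|<r^n|B|$. There is a smooth map $T:\mathbb R^n\to\mathbb R^n$ with $|T|\le r$ and $\int|T|^2\le\sigma r^{n+2}$ such that, on $K$, the matrix $\nabla T$ is symmetric and*

$$
q:=\operatorname{div}T-n\ge0,\qquad |\nabla T-I|\le q+2\sqrt q. \tag{5}
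$$

Choose a bounded open set $O\supset K$ of volume $r^n|B|$, and let $\nabla\varphi$ be the Brenier map from $O$ to $rB$. Put $T=\rho*(1_O\nabla\varphi)$, where $\rho\ge0$ is a mollifier of radius less than $\operatorname{dist}(K,O^c)$. The bounds on $|T|$ and $\int|T|^2$ hold because mollification does not increase the $L^\infty$ or $L^2$ norm.

The distributional Hessian of $\varphi$ dominates its pointwise Hessian. So on $K$ the matrix $\nabla T$ is symmetric and $\nabla T\ge\rho*\nabla^2\varphi\ge0$. Since $\det^{1/n}$ is monotone and concave on nonnegative symmetric matrices, Jensen's inequality gives $\det\nabla T\ge1$ on $K$.

Write the eigenvalues of $\nabla T$ as $a_i^2$ with $a_i>0$. By the arithmetic–geometric mean inequality, $\sum a_i\ge n$. Therefore

$$
\sum(a_i-1)^2\le\sum a_i^2-n=q.
$$

Now (5) follows from $a_i^2-1=(a_i-1)^2+2(a_i-1)$.

### Step 2. The identity

For any such $T$, we have pointwise in $\Omega$

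$$
|\nabla w+T|^2+2wq=|T|^2-\big(2nw-|\nabla w|^2\big)+2\operatorname{div}(wT). \tag{6}
$$

The left side is nonnegative on $K\cap\Omega$. The field $wT$ is Lipschitz on $\mathbb R^n$ and vanishes outside $\Omega$, so $\partial\Omega$ contributes no boundary term when we integrate. We integrate (6) first over the two sides of a cut, and then over all of $\Omega$.

### Step 3. A Poincaré inequality

Write $[a]=\min\{|a|,3\}$ for a number or vector $a$.

*If $f\in C^\infty(\overline\Omega)$ and $m$ is a median of $f$ on $\Omega$, then*

$$
\int_\Omega[f-m]\le C\Big(\delta+\int_\Omega w\,|\nabla f|\Big). \tag{7}
$$

Extend $f$ smoothly to $\mathbb R^n$, and let $t$ be a regular value. By Sard's theorem, almost every $t$ is one. Put $\Sigma_t=\Omega\cap\{f=t\}$, and let $E$ be either $\Omega\cap\{f>t\}$ or $\Omega\cap\{f<t\}$. Note that $|\overline E|=|E|$.

Apply Step 1 to $K=\overline E$, integrate (6) over $E$, and let $r$ decrease to $(|E|/|B|)^{1/n}\le1$. This gives

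$$
\int_E\big(2nw-|\nabla w|^2\big)\le\sigma\Big(\frac{|E|}{|B|}\Big)^{1+2/n}+2\int_{\Sigma_t}w .
$$

Add these inequalities for the two sides. If $s=s(t)\le1/2$ is the volume fraction of the smaller side, we get

$$
\begin{aligned}
\sigma-\delta\le J(w)&\le\sigma\big(s^{1+2/n}+(1-s)^{1+2/n}\big)+4\int_{\Sigma_t}w\\
&\le\sigma\big(2^{-2/n}s+1-s\big)+4\int_{\Sigma_t}w .
\end{aligned}
$$

Hence $s(t)\le C\big(\delta+\int_{\Sigma_t}w\big)$.

The smaller side is $\{f>t\}$ when $t>m$, and $\{f<t\}$ when $t<m$. So $\int_\Omega[f-m]=|B|\int_{m-3}^{m+3}s(t)\,dt$, and the coarea formula gives (7).

### Step 4. Locating the ball

Now take $T$ from Step 1 with $K=\overline\Omega$ and $\sigma r^{n+2}=\sigma+\delta$, so that $1<r<2$. Integrating (6) over $\Omega$ gives

$$
\int_\Omega\big(|\nabla w+T|^2+2wq\big)\le\sigma+\delta-\tau(\Omega)\le2\delta .
$$

By (5), Cauchy–Schwarz, and the bounds $w\le1/2$ and $\delta\le\sigma$,

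$$
\int_\Omega\big(|\nabla w+T|+w\,|\nabla T-I|\big)\le C\sqrt\delta. \tag{8}
$$

Apply (7) to each component of $T(x)-x$. Translating $\Omega$, together with the functions $w$ and $T$, we may assume that all $n$ medians are zero. Then

$$
\int_\Omega[T-x]\le C\sqrt\delta. \tag{9}
$$

Next apply (7) to $f=w+\frac12|T|^2$. On $\Omega$ we have $0\le f\le3$ and

$$
\nabla f=(\nabla w+T)+(\nabla T-I)T.
$$

So (7) and (8) give $\int_\Omega|f-m|\le C\sqrt\delta$. Moreover,

$$
\int_\Omega f\le\frac\sigma n+\frac{\sigma+\delta}2=\frac{|\Omega|+\delta}2 .
$$

It follows that $m\le\frac12+C\sqrt\delta$, and hence that $\int_\Omega(f-\frac12)_+\le C\sqrt\delta$.

The function $W$ is $1$-Lipschitz with values in $[0,\frac12]$. Therefore, on $\Omega$,

$$
w=\big(f-\tfrac12\big)+\tfrac12\big(1-|T|^2\big)\le\big(f-\tfrac12\big)_++W(T)\le\big(f-\tfrac12\big)_++W(x)+[T-x].
$$

By (9), the function $v=(w-W)_+\in H^1_0(\Omega)$ satisfies

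$$
\int v\le C\sqrt\delta. \tag{10}
$$

### Step 5. Conclusion

Let $D=\Omega\cap B$. The function $w-v=\min\{w,W\}$ is Lipschitz and vanishes outside $D$, so it lies in $H^1_0(D)$. Applying (3) on $D$ and then on $\Omega$,

$$
\tau(D)\ge J(w-v)=\tau(\Omega)-\int|\nabla v|^2 .
$$

We have $-\Delta w=n$ in $\Omega$, $\nabla W=-x1_B$, and $\nabla v=1_{\{w>W\}}\nabla(w-W)$. Hence

$$
\int|\nabla v|^2=\int\nabla(w-W)\cdot\nabla v=n\int v+\int_Bx\cdot\nabla v\le n\int v+\int_D|\nabla w+x| .
$$

On $D$ we have $|T-x|\le3$, so $|\nabla w+x|\le|\nabla w+T|+[T-x]$. Now (8), (9) and (10) give $\int|\nabla v|^2\le C\sqrt\delta$. Therefore

$$
\tau(D)\ge\sigma-\delta-C\sqrt\delta\ge\sigma-C\sqrt\delta .
$$

This proves Proposition C and completes the proof of the Theorem. ∎

## 6. Two remarks

**The sharp quantitative Faber–Krahn inequality.** The Saint-Venant inequality for $D=\Omega\cap B$ gives $\tau(D)\le\sigma(|D|/|B|)^{1+2/n}\le\sigma|D|/|B|$. So Proposition C yields $|\Omega\triangle B|=2(|B|-|D|)\le C\sqrt\delta$. Together with Lemma B, this gives

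$$
\inf_{z\in\mathbb R^n}|\Omega\,\triangle\,(B+z)|^2\le C\big(\tau(B)-\tau(\Omega)\big)\le C\big(\lambda_1(\Omega)-\lambda_1(B)\big).
$$

These are the sharp inequalities of [BDV], with computable constants as in [GMR].

**If one quotes those inequalities.** A reader who accepts the quantitative Saint-Venant inequality, as [BLNP] do, can skip Section 5. Take $G=\Omega\cup B$, with $\Omega$ translated so that $|\Omega\setminus B|\le C\sqrt\delta$. Then $\lambda_k(G)\le\lambda_k(B)$, and $\tau(G)\le\sigma+C\sqrt\delta$ by Saint-Venant. Lemma A for $\Omega\subset G$ and for $B\subset G$, together with Lemma B, gives (2). This deduction needs neither the Cheng–Yang inequality nor the trace estimate used in [BLNP].

## Appendix. The capacity theorem of Bertrand and Colbois

The other theorem of [BC], Théorème 2.2, is a tool in their proof of (1). We did not need it, but it too has a short proof with the original constants. We use their test functions, and replace their Gram matrix estimates by the triangle inequality.

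Consider a compact connected Riemannian manifold with smooth nonempty boundary. Let $\lambda_i$ be its Dirichlet eigenvalues and $\phi_i$ orthonormal eigenfunctions, with $\phi_1>0$ in the interior. For a subset $A$, let $H_A$ be the closure in $H^1_0$ of the test functions vanishing near $A$, and let $\lambda_k^A$ be the eigenvalues of the Dirichlet form on $H_A$. The capacity of $A$ is

$$
\kappa=\min\{\|\nabla f\|_2^2:\ \phi_1-f\in H_A\}.
$$

Near the boundary, each $\phi_i$ is the distance to the boundary times a smooth function. For $i=1$ this factor is positive, by Hopf's lemma. So $\phi_i/\phi_1$ is smooth up to the boundary, and we may put

$$
m_k=\max_{i\le k}\Big\|\frac{\phi_i}{\phi_1}\Big\|_\infty,\quad
M_k=\max_{i\le k}\Big\|\nabla\frac{\phi_i}{\phi_1}\Big\|_\infty,\quad
a=\frac{m_k}{\sqrt{\lambda_1}},\quad b=m_k+\frac{M_k}{\sqrt{\lambda_1}} .
$$

**Theorem** ([BC]). *We have $\kappa\le\frac{\lambda_2+\lambda_1}{\lambda_2-\lambda_1}(\lambda_1^A-\lambda_1)$. If $\kappa<\varepsilon_k$, then $0\le\lambda_k^A-\lambda_k\le C_k\sqrt\kappa$. Here $\varepsilon_1=\lambda_1/16$ and $C_1=14\sqrt{\lambda_1}$, and for $k\ge2$,*

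$$
\varepsilon_k=\frac1{4k^2(1+a)^4},\qquad C_k=2k\Big(2\lambda_k(1+a)^2+\big(b+\sqrt{\lambda_k}\big)^2\Big).
$$

*Proof.* The first claim is trivial if $H_A=\{0\}$. Otherwise let $g$ be a normalized first eigenfunction in $H_A$ with $\langle g,\phi_1\rangle\ge0$. Then $\kappa\le\|\nabla(g-\phi_1)\|_2^2$, and the computation (4) gives the claim.

The bound $\lambda_k^A\ge\lambda_k$ follows from min–max. For the upper bound, let $f$ realize $\kappa$, and put $s=\sqrt{k\kappa}$. For a unit vector $\phi\in\operatorname{span}(\phi_1,\dots,\phi_k)$, put $h=\phi/\phi_1$. Then $\phi-hf=h(\phi_1-f)\in H_A$. Since $|h|\le\sqrt k\,m_k$, $|\nabla h|\le\sqrt k\,M_k$ and $\|f\|_2^2\le\kappa/\lambda_1$, we have

$$
\|hf\|_2\le as,\qquad\|\nabla(hf)\|_2\le bs .
$$

The hypothesis gives $as\le1/4$. So the linear map $\phi\mapsto\phi-hf$ is injective, and $(1-as)^{-2}\le1+4as\le2$. By min–max,

$$
\lambda_k^A\le\Big(\frac{\sqrt{\lambda_k}+bs}{1-as}\Big)^2\le\lambda_k+s\big(4a\lambda_k+4b\sqrt{\lambda_k}+2b^2s\big).
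$$

For $k\ge2$ we have $s\le1$, so the last term is at most $C_k\sqrt\kappa$. For $k=1$ we have $a=\lambda_1^{-1/2}$, $b=1$ and $s\le\sqrt{\lambda_1}/4$, so it is at most $9\sqrt{\lambda_1\kappa}$. ∎
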